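\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{H\"older points of maximal monotone operators;\\
the critical exponent and superreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone operator in a Hilbert space is pointwise H\"older continuous of every
order below $1/3$ on a dense subset of its domain interior, and in infinite
dimensions $1/3$ cannot be increased. The critical exponent is $(p-1)/(p+1)$ in
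$L_p$, $1<p\le2$, and also in $L_2(X)$, for every Banach space $X$ with smoothness
index $p$. H\"older points exist for all maximal monotone operators with non-empty
domain interior exactly when the space is superreflexive.
\end{abstract}

\section{Introduction}

A non-empty domain interior forces continuity on a maximal monotone operator. In
every Banach space such an operator is locally bounded at interior points
\cite{Ro}, has a strongly$\times$weakly-star closed graph, and has the Cesari
property (see Voisei \cite{Vo} and also \cite{BY}). In an Asplund space, by
Kenderov's theorem, it is single-valued and norm-to-norm upper semicontinuous on a
dense $G_\delta$ subset of the interior (see \cite{Ke}, \cite[Theorem 2.30]{Ph},
and \cite{PZ} for the size of the exceptional set). None of these results gives a
rate of continuity.

Rates are classical in two situations. In finite dimensions, Mignot's theorem
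\cite{Mi} makes the operator differentiable at almost every interior point. In
infinite dimensions, by results of Fabian \cite{Fa} and Borwein and Preiss
\cite{BP}, the subdifferential of a continuous convex function is pointwise
Lipschitz on a dense set if the space is Hilbert, and pointwise H\"older of order
$p-1$ on a dense set if the modulus of smoothness has power type $p$. The first
result rests on the Lebesgue measure and the others on the existence of a potential.
We know of no earlier rate for general monotone operators in infinite dimensions.

Our first aim is to find this rate in Hilbert spaces. Every monotone operator turns
out to be H\"older continuous of all orders below $1/3$ at the points of a dense
subset of its domain interior (Theorem \ref{dense}). The value $1/3$ is exact: the
inverse of the cubic polynomial
\[
F:\ell_2\to\ell_2,\qquad (Fv)_j=v_j\Big(v_j^2+2\sum_{k>j}v_k^2\Big),
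\]
is an everywhere defined maximal monotone operator whose oscillation on \emph{every}
ball of radius $r$ is comparable to $r^{1/3}$ (Theorem \ref{example}).

Our second aim is to relate the rate to the geometry of an arbitrary Banach space
$X$. Let $\hh(X)$ be the supremum of the orders $\alpha\le1$ for which H\"older
points always exist, and let $p\in[1,2]$ be the smoothness index of $X$. We prove in
Theorem \ref{main} that
\[
\frac{p-1}{p+1}\le\hh(X)\le p-1,\qquad \hh(L_2(X))=\frac{p-1}{p+1},
\]
and that $\hh(X)$ equals the lower bound whenever $\ell_p$ or $L_2(X)$ is a quotient
of $X$. In particular, superreflexivity plays the same role for H\"older continuity
as the Asplund property does for continuity (Theorem \ref{super}).

Section 2 fixes the terminology and lists the quoted results. H\"older points are
produced in Section 3. Section 4 contains the above example and its $\ell_p$
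version. In Section 5 we construct monotone operators without H\"older points from
the failure of uniform convexity in the dual. Section 6 combines these results into
the general characterizations.

\section{Preliminaries}

All Banach spaces are real and non-trivial. We write $B(x,r)$ for a closed ball,
$B_X$ for the closed unit ball of $X$, and $\langle x,u\rangle$ for the value of
$u\in X^*$ at $x\in X$. The space of square Bochner integrable $X$-valued functions
on $[0,1]$ is denoted by $L_2(X)$. We call $E$ a \emph{quotient} of $X$ if there is
a bounded linear surjection of $X$ onto $E$.

An operator $T:X\rightrightarrows X^*$ is identified with its graph; $D(T)$ is its
domain, $R(T)$ its range, and $T(S):=\bigcup_{x\in S}Tx$. It is \emph{monotone} if
$\langle x-y,u-v\rangle\ge0$ for all $(x,u),(y,v)\in T$. We use the following
notation.
\begin{description}
\item[$\mathcal M(X)$, $\mathscr M(X)$] are the classes of monotone and of maximal
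monotone operators.
\item[$H_\alpha(T)$,] for $\alpha>0$, is the set of \emph{H\"older points of order
$\alpha$}. These are the points $x\in\inte D(T)$ for which there are $C,r>0$ such
that
\[
\|v-u\|\le C\|y-x\|^\alpha,\qquad\forall y\in B(x,r),\ u\in Tx,\ v\in Ty.
\]
At such a point $Tx$ is a singleton.
\item[$\hh(X)$,] the \emph{critical exponent} of $X$, is the supremum of all
$\alpha\in(0,1]$ such that $H_\alpha(T)\neq\emptyset$ for every $T\in\mathscr M(X)$
with $\inte D(T)\ne\emptyset$. We set $\hh(X):=0$ if there is no such $\alpha$.
\end{description}
Neither $H_\alpha(T)$ nor $\hh(X)$ changes under an equivalent renorming.

For $2\le q<\infty$, a norm is \emph{$q$-convex} if, for some $c>0$, one has
$\|(u+v)/2\|\le1-c\|u-v\|^q$ whenever $\|u\|,\|v\|\le1$. Put
\[
q(X):=\inf\{q\ge2\mid X^*\text{ has an equivalent $q$-convex norm}\}\in[2,\infty].
\]
The \emph{smoothness index} $p(X)\in[1,2]$ is the exponent conjugate to $q(X)$. A
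space with a $q$-convex norm is reflexive, so an equivalent $q$-convex norm on $X^*$
is a dual norm. By the duality between the moduli of convexity and smoothness
\cite[Section 1.e]{LT}, $p(X)$ is the supremum of the power types of the moduli of
smoothness of equivalent norms on $X$. For conjugate exponents $p,q$,
\[
\frac1{q-1}=p-1,\qquad\frac1{2q-1}=\frac{p-1}{p+1}.
\]

The following classical results are used in the sequel.
\begin{description}
\item[(A)] Every $T\in\mathcal M(X)$ is bounded on a neighborhood of each point of
$\inte D(T)$ (Rockafellar \cite{Ro}; see \cite[Theorem 2.28]{Ph}).
\item[(B)] Every monotone subset of $X\times B_{X^*}$ is contained in a monotone
subset of $X\times B_{X^*}$ with domain $X$ (the Debrunner--Flor theorem \cite{DF}
together with Zorn's lemma).
\item[(C)] A continuous monotone map $F:X\to X^*$ on a reflexive space is maximal
monotone. It is surjective if $\langle x,Fx\rangle/\|x\|\to\infty$ as
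$\|x\|\to\infty$ (Browder and Minty; see \cite[Chapters 26, 32]{Ze}).
\item[(D)] $X$ is superreflexive iff $q(X)<\infty$ (Enflo \cite{En}, Pisier
\cite{Pi}).
\item[(E)] For $1<q<\infty$, the norm of $L_q(\mu)$ is $\max\{2,q\}$-convex. If the
norm of $X^*$ is $q$-convex then so is that of $L_2(X)^*=L_2(X^*)$ (see
\cite[Section 1.e, in particular Theorem 1.e.9]{LT}).
\item[(F)] For a $q$-convex norm there is $\kappa\in(0,1]$ such that
$\nu:=\frac1q\|\cdot\|^q$ satisfies
$2\nu(\frac{u+v}2)\le\nu(u)+\nu(v)-\kappa\|u-v\|^q$ for all $u,v$ (see
\cite[Proposition 7]{BCL}). For a Hilbert norm and $q=2$ one may take $\kappa=1/2$.
\end{description}

\section{Oscillation estimates}

In this section the norm of $X^*$ is $q$-convex, $\nu$ and $\kappa$ are as in (F),
and
\[
\gamma:=\frac1{2q-1}.
\]
Since $X$ is reflexive, for every $u\in X^*$ there is $\xi(u)\in X$ with
$\|\xi(u)\|=\|u\|^{q-1}$ and $\langle\xi(u),u\rangle=\|u\|^q$. This is a subgradient
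of $\nu$ at $u$, so $2\nu(\frac{u+v}2)\ge2\nu(u)+\langle\xi(u),v-u\rangle$. Together
with (F) this gives
\begin{equation}\label{uc}
\nu(v)-\nu(u)\ge\langle\xi(u),v-u\rangle+\kappa\|v-u\|^q,\qquad\forall u,v\in X^*.
\end{equation}

As in the usual proof of Kenderov's theorem, we move in a norming direction in order
to push the values of the operator into a slice. Here the move is repeated many
times with a short step, and $\nu$ bounds the number of repetitions.

\begin{proposition}\label{one}
Let $T\in\mathcal M(X)$ be such that $B_X\subset D(T)$ and $T(B_X)\subset B_{X^*}$.
Let $0<\varepsilon\le1$ and $\rho:=\kappa^2\varepsilon^{2q-1}/8$. Then $B_X$
contains a ball of radius $\rho$ which $T$ maps into a ball of radius $\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that there is no such ball. Put $s:=\kappa\varepsilon^q/4$, so that
$\rho/s=\kappa\varepsilon^{q-1}/2\le1$. Fix an integer $n$ with
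$1<n\kappa\varepsilon^q\le2$; then $2ns\le1$. Starting with $x_0:=0$ and any
$u_0\in T(0)$, we construct $(x_k,u_k)\in T$ with $\|x_k\|\le2ks$, for $k\le n$.

Given $(x_k,u_k)$ with $k<n$, we have $\|\xi(u_k)\|\le1$, and therefore
\[
B(x_k+s\xi(u_k),\rho)\subset2(k+1)sB_X\subset B_X.
\]
The image of this ball is not contained in $B(u_k,\varepsilon)$. Hence there are
$x_{k+1}$ in this ball and $u_{k+1}\in Tx_{k+1}$ such that
$d:=\|u_{k+1}-u_k\|>\varepsilon$. By monotonicity,
\[
0\le\langle x_{k+1}-x_k,u_{k+1}-u_k\rangle
\le s\langle\xi(u_k),u_{k+1}-u_k\rangle+\rho d .
\]
From (\ref{uc}) we obtain
\[
\nu(u_{k+1})-\nu(u_k)\ge\kappa d^q-\tfrac12\kappa\varepsilon^{q-1}d
\ge\tfrac12\kappa\varepsilon^q .
\]
After $n$ steps, $\nu(u_n)>1/2\ge1/q$, contrary to $\|u_n\|\le1$.
\end{proof}

\begin{theorem}\label{dense}
Let the norm of $X^*$ be $q$-convex. There is $K>0$, depending only on $q$ and
$\kappa$, such that for every $T\in\mathcal M(X)$ the points $x\in\inte D(T)$ at
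which
\begin{equation}\label{modulus}
\diam T(B(x,r))=O\Big(r^{\gamma}\exp\big(K\sqrt{\log(1/r)}\,\big)\Big),
\qquad r\downarrow0,
\end{equation}
are dense in $\inte D(T)$. In particular, $\bigcap_{0<\alpha<\gamma}H_\alpha(T)$ is
dense in $\inte D(T)$.
\end{theorem}

\begin{proof}
Put $L:=16/\kappa^2$. Suppose that $B(a,R)\subset D(T)$ is mapped into a ball of
radius $M>0$, and let $0<\theta\le1/L$. After translations and dilations in $X$ and
$X^*$, Proposition \ref{one} applies on $B(a,R/2)$ with
$\varepsilon=(L\theta)^\gamma$, that is, with $\rho=2\theta$. Thus $B(a,R/2)$
contains a ball of radius $\theta R$ which is mapped into a ball of radius
$(L\theta)^\gamma M$.

Let $U\subset\inte D(T)$ be non-empty and open. By (A), there is a ball
$B(a_0,R_0)\subset U$, with $0<R_0\le1$, which is mapped into a ball of some radius
$M_0>0$. Use the previous step successively with $\theta=L^{-1},L^{-2},\ldots$ We
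get balls $B(a_n,R_n)$, mapped into balls of radii $M_n$, such that
$B(a_{n+1},R_{n+1})\subset B(a_n,R_n/2)$ and
\[
R_n=L^{-n(n+1)/2}R_0,\qquad M_n=(L^nR_n/R_0)^\gamma M_0 .
\]
These balls have a common point $x\in U$, and $B(x,R_n/2)\subset B(a_n,R_n)$ for
every $n$.

Let $R_{n+1}/2<r\le R_n/2$. Then $R_n<2L^{n+1}r$, whence
\[
\diam T(B(x,r))\le2M_n\le2M_0(2L/R_0)^\gamma L^{2n\gamma}r^\gamma .
\]
Also $r\le L^{-n^2/2}$, so $n\log L\le\sqrt{2\log L\,\log(1/r)}$. This proves
(\ref{modulus}) with $K=2\gamma\sqrt{2\log L}$. The right-hand side of
(\ref{modulus}) is $O(r^\alpha)$ for every $\alpha<\gamma$.
\end{proof}

Applied to the inverse of an operator, Theorem \ref{dense} becomes an error bound
for monotone inclusions which requires no strict or strong monotonicity.

\begin{corollary}\label{incl}
Let $Y$ be a Banach space with a $q$-convex norm and let $S\in\mathcal M(Y)$. For
every $f$ in a dense subset of $\inte R(S)$, the inclusion $f\in Sy$ has exactly one
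solution $y$, and for each $0<\alpha<1/(2q-1)$ there are $C,r>0$ such that
\[
\|y'-y\|\le C\|f'-f\|^\alpha,\qquad\forall(y',f')\in S\text{ with }\|f'-f\|\le r .
\]
\end{corollary}

\begin{proof}
Take $X=Y^*$, so that $X^*=Y$, and $T=S^{-1}$.
\end{proof}

\begin{remark}\rm
In contrast with Kenderov's theorem, ``dense'' cannot be replaced by ``residual'',
even for $X=\R$. Let $(t_k)$ enumerate the rationals, and let $T$ be the maximal
monotone extension of $t\mapsto\sum_{t_k<t}k^{-2}$. The points $t$ with
$|t-t_k|<2^{-k}$ for infinitely many $k$ form a dense $G_\delta$ set. None of them
is a H\"older point, because $\diam T(B(t,2^{-k}))\ge k^{-2}$ for those $k$.
\end{remark}

\section{The Hilbert and $L_p$ contexts}

Let $1<p\le2$, let $q\ge2$ be the conjugate exponent, and keep $\gamma=1/(2q-1)$.
Consider the bounded linear operator
\[
A:\ell_1\to\ell_\infty,\qquad(Aa)_j:=a_j+2\sum_{k>j}a_k .
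\]
It is the sum of a rank-one operator and the skew operator of Gossez \cite{Go}. We
need the fact that $A$ is positive in two different senses:
\begin{equation}\label{A}
\langle a,Aa\rangle=\Big(\sum_ja_j\Big)^2\quad\forall a\in\ell_1,
\qquad\text{and}\qquad a\ge0\ \Rightarrow\ Aa\ge0 .
\end{equation}
Write $\phi(t):=|t|^{q-2}t$ and $|v|^q:=(|v_j|^q)_j$, and define
\[
F:\ell_q\to\ell_p,\qquad(Fv)_j:=\phi(v_j)\,(A|v|^q)_j .
\]
The maps $v\mapsto(\phi(v_j))_j\in\ell_p$ and $v\mapsto|v|^q\in\ell_1$ are
continuous on $\ell_q$, hence so is $F$. For $q=2$ this is the polynomial from the
Introduction.

\begin{lemma}\label{unif}
There is $c>0$ such that $\langle Fv-Fw,v-w\rangle\ge c\|v-w\|^{2q}$ for all
$v,w\in\ell_q$. For $q=2$ one may take $c=1/4$.
\end{lemma}

\begin{proof}
On the real line, (\ref{uc}) reads
\[
\phi(s)(s-t)\ge\tfrac1q(|s|^q-|t|^q)+\kappa|s-t|^q .
\]
Let $a:=|v|^q$, $b:=|w|^q$, and $d:=|v-w|^q$; then $a+b\ge2^{1-q}d$. Using both
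parts of (\ref{A}), we find
\begin{align*}
\langle Fv-Fw,v-w\rangle
&=\sum_j(Aa)_j\phi(v_j)(v_j-w_j)+\sum_j(Ab)_j\phi(w_j)(w_j-v_j)\\
&\ge\tfrac1q\langle a-b,A(a-b)\rangle+\kappa\langle d,A(a+b)\rangle\\
&\ge2^{1-q}\kappa\langle d,Ad\rangle=2^{1-q}\kappa\|v-w\|^{2q}.
\end{align*}
For $q=2$ we have $\kappa=1/2$.
\end{proof}

\begin{theorem}\label{example}
The map $F$ is a bijection. Its inverse $T:\ell_p\to\ell_q$ is maximal monotone and
\begin{equation}\label{two}
r^\gamma\le\sup_{\|h\|\le r}\|T(x+h)-Tx\|\le(r/c)^\gamma,
\qquad\forall x\in\ell_p,\ r>0 .
\end{equation}
In particular, $H_\alpha(T)=\emptyset$ for every $\alpha>\gamma=(p-1)/(p+1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{unif}, $F$ is monotone, injective, and coercive. By (C) it is
surjective and maximal monotone, so $T\in\mathscr M(\ell_p)$. The same lemma gives
$c\|v-w\|^{2q-1}\le\|Fv-Fw\|$, which is the upper bound in (\ref{two}).

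Let $(e_n)$ be the unit vectors, and let $P_n$ replace the first $n$ coordinates of
a sequence by zeros. The coordinate $(Fv)_j$ depends only on $(v_k)_{k\ge j}$ and
vanishes when $v_j=0$. Therefore $FP_n=P_nF$, and so $TP_n=P_nT$.

Fix $x\in\ell_p$ and $r>0$. Let $v^n:=T(x+re_n)$, and let $t_n$ be the $n$-th
coordinate of $v^n$. We have $P_nv^n=TP_nx=P_nTx$. Hence the $n$-th coordinate of
the equation $Fv^n=x+re_n$ is
\[
\phi(t_n)\big(|t_n|^q+2\|P_nTx\|^q\big)=x_n+r .
\]
Here $x_n\to0$ and $\|P_nTx\|\to0$, while $(t_n)$ is bounded by the upper bound in
(\ref{two}). Every cluster point $t$ of $(t_n)$ satisfies $\phi(t)|t|^q=r$, so
$t_n\to r^\gamma$. Finally,
$\|T(x+re_n)-Tx\|\ge|t_n-(Tx)_n|\to r^\gamma$.
\end{proof}

\begin{remark}\rm
Since $\langle Fv,v\rangle=\|v\|^{2q}$, the operator $T$ maps the unit ball into the
unit ball. If it maps a ball of radius $\rho$ into a ball of radius $\varepsilon$,
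then $\rho\le(2\varepsilon)^{2q-1}$ by (\ref{two}). Thus Proposition \ref{one} is
optimal up to the value of the constant. Likewise, $S=F$ shows that the threshold in
Corollary \ref{incl} is exact.
\end{remark}

\begin{lemma}\label{quot}
Let $E$ be a quotient of $X$ and let $S\in\mathcal M(E)$ have $D(S)=E$. There is
$T\in\mathscr M(X)$ with $D(T)=X$ such that $H_\alpha(T)=\emptyset$ whenever
$H_\alpha(S)=\emptyset$.
\end{lemma}

\begin{proof}
Let $Q:X\to E$ be a bounded linear surjection and let $T$ be a maximal monotone
extension of $Q^*SQ$. By the open mapping theorem, $mB_E\subset Q(B_X)$ for some
$m>0$. Hence $\|Q^*w\|\ge m\|w\|$ for $w\in E^*$, and
\[
\diam T(B(x,r))\ge m\diam S(B(Qx,mr)),\qquad\forall x\in X,\ r>0 .
\]
So $x\in H_\alpha(T)$ implies $Qx\in H_\alpha(S)$.
\end{proof}

\begin{theorem}\label{classical}
The critical exponent equals

\emph{(i)} $1/3$ for every infinite-dimensional Hilbert space;

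\emph{(ii)} $(p-1)/(p+1)$ for every infinite-dimensional $L_p(\mu)$, $1<p\le2$;

\emph{(iii)} $1/3$ for $L_p(0,1)$, $2\le p<\infty$.
\end{theorem}

\begin{proof}
The lower bounds follow from Theorem \ref{dense} and (E). The spaces in (ii) contain
a complemented copy of $\ell_p$, spanned by disjoint indicator functions. Those in
(i) and (iii) contain a complemented copy of $\ell_2$, spanned in (iii) by the
Rademacher functions. Theorem \ref{example} and Lemma \ref{quot} give the upper
bounds.
\end{proof}

\section{Rough monotone sets}

A general Banach space need not have any $\ell_p$ as a quotient, so a different
construction is required. We work at one scale at a time. The oscillation is
measured through the duality product, which prevents cancellation when the scales
are added.

Let $Y$ be a Banach space and $r,\eta>0$. A monotone set $G\subset Y\times B_{Y^*}$
is called \emph{$(r,\eta)$-rough} if for every $y\in B_Y$ there are
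$(y_1,v_1),(y_2,v_2)\in G$ such that
\[
y_1,y_2\in B(y,r),\qquad\langle y_1-y_2,v_1-v_2\rangle\ge\eta .
\]

\begin{lemma}\label{glue}
Let $\beta\ge0$. Assume that, for every $\alpha>\beta$, there are
$(r,r^{1+\alpha})$-rough sets in $Y\times B_{Y^*}$ with $r$ arbitrarily small. Then
there is $T\in\mathscr M(Y)$ such that $D(T)=Y$ and $H_\alpha(T)=\emptyset$ for all
$\alpha>\beta$.
\end{lemma}

\begin{proof}
For $k\ge1$ put $\alpha_k:=\beta+1/k$ and choose an $(r_k,r_k^{1+\alpha_k})$-rough
set $G_k$ with $r_k\le2^{-k}$. By (B), we may assume that $D(G_k)=Y$. The operator
\[
Sx:=\Big\{\sum_{k\ge1}k^{-2}w_k\ \Big|\ w_k\in G_k(x/k)\text{ for all }k\Big\}
\]
is monotone with $D(S)=Y$. Let $T$ be a maximal monotone extension of $S$.

Fix $x\in Y$ and $k\ge\|x\|$. Let $(y_i,v_i)\in G_k$, $i=1,2$, correspond to
$y=x/k$. Put $x_i:=ky_i\in B(x,kr_k)$, and take $u_i\in Sx_i$ given by a series with
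$w_k=v_i$. Every term of the series contributes a non-negative amount to
$\langle x_1-x_2,u_1-u_2\rangle$, so
\[
\langle x_1-x_2,u_1-u_2\rangle\ge k^{-1}r_k^{1+\alpha_k}.
\]
If $x\in H_\alpha(T)$, with constant $C$, then the left-hand side is at most
$4C(kr_k)^{1+\alpha}$ for large $k$. This gives
$1\le4Ck^{2+\alpha}r_k^{\alpha-\alpha_k}$ for all large $k$, which is impossible
when $\alpha>\beta$.
\end{proof}

A \emph{splitting} of a point $u$ in a convex set $C$ is a finitely supported
probability measure on $C$ with barycenter $u$. The next lemma is a variant of the
Enflo--Pisier renorming argument (see \cite{En,Pi}, and \cite{GR} for an approach
through uniformly convex functions). We include a proof of the form that we need.

\begin{lemma}\label{split}
Let $2\le q<q(X)$. For arbitrarily small $\varepsilon>0$ there are a
finite-dimensional subspace $V\subset X^*$ and a convex function $g:B_V\to[0,8]$,
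with $g(0)=0$, such that every $u\in B_V$ with $g(u)\le4$ has a splitting $\mu_u$ in
$B_V$ which satisfies
\begin{equation}\label{sp}
\int g\,d\mu_u\le g(u)+16\varepsilon^q,\qquad
\int\|v-u\|\,d\mu_u(v)\ge\varepsilon/4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $B:=B_{X^*}$ and let $0<\varepsilon\le1/3$. Define $h_k:B\to[0,k]$ by
$h_0:=0$ and
\begin{equation}\label{rec}
h_{k+1}(u):=\sup\sum_{i=1}^m\lambda_i\Big(1+\frac{h_k(a_i)+h_k(b_i)}2\Big).
\end{equation}
The supremum is taken over all representations
\[
u=\lambda_0w+\sum_{i=1}^m\lambda_i\frac{a_i+b_i}2
\]
in which $m\ge0$, $(\lambda_i)_{i=0}^m$ is a probability vector, $w,a_i,b_i\in B$,
and $\|a_i-b_i\|\ge2\varepsilon$. A convex combination of two such representations
is again one, so $h_k$ is concave. By induction, $h_k$ is even and
$h_k\le h_{k+1}$. In particular $\max h_k=h_k(0)$. Put
$N(\varepsilon):=\sup_kh_k(0)$.

\smallskip
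\emph{If $N(\varepsilon)>\varepsilon^{-q}$ then $V$ and $g$ exist.} Choose $k$ with
$h_k(0)>\varepsilon^{-q}$. By (\ref{rec}), this strict inequality is witnessed by
finitely many points of $B$. Let $V$ be their linear span, and recompute
$h_0,\ldots,h_k$ with $B_V$ in place of $B$. We still have
$N:=h_k(0)>\varepsilon^{-q}\ge9$. Set $g:=8(1-h_k/N)$.

Let $g(u)\le4$, that is, $h_k(u)\ge N/2$. Take a representation of $u$ for which the
sum defining $h_k(u)$ is at least $h_k(u)-1$. Let $\mu_u$ give mass $\lambda_0$ to
$w$ and mass $\lambda_i/2$ to each of $a_i,b_i$. Since $0\le h_{k-1}\le h_k\le N$,
\[
\int h_k\,d\mu_u\ge h_k(u)-2,\qquad(1-\lambda_0)(1+N)\ge N/2-1 .
\]
The first inequality gives $\int g\,d\mu_u\le g(u)+16/N$. The second gives
$1-\lambda_0\ge1/4$, while $\int\|v-u\|\,d\mu_u(v)\ge(1-\lambda_0)\varepsilon$.
Hence (\ref{sp}) holds.

\smallskip
\emph{$N(\varepsilon)>\varepsilon^{-q}$ for arbitrarily small $\varepsilon$.}
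Otherwise there is $\varepsilon_0\in(0,1/3]$ such that
$N(\varepsilon)\le\varepsilon^{-q}$ for all $\varepsilon\le\varepsilon_0$. For these
$\varepsilon$, the function $h^\varepsilon:=\lim_kh_k$ is concave and even, takes
values in $[0,\varepsilon^{-q}]$, and satisfies
\[
h^\varepsilon\Big(\frac{a+b}2\Big)\ge1+\frac{h^\varepsilon(a)+h^\varepsilon(b)}2
\qquad\text{whenever }\|a-b\|\ge2\varepsilon .
\]
Fix $s$ with $q<s<q(X)$ and put $\varepsilon_j:=2^{-j}\varepsilon_0$. The series
$\sum_{j\ge0}\varepsilon_j^s\,(h^{\varepsilon_j}(0)-h^{\varepsilon_j})$ converges
uniformly on $B$. A suitable positive multiple of its sum is an even convex function
$f:B\to[0,1]$ with $f(0)=0$. For distinct $a,b\in B$, the least $j$ with
$2\varepsilon_j\le\|a-b\|$ has $\varepsilon_j\ge\varepsilon_0\|a-b\|/4$. Therefore,
for some $c>0$,
\begin{equation}\label{gap}
f\Big(\frac{a+b}2\Big)\le\frac{f(a)+f(b)}2-c\|a-b\|^s,\qquad\forall a,b\in B .
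\end{equation}
By convexity, $f\le\|\cdot\|$ on $B$ and $f$ is $4$-Lipschitz on $\frac34B$. Hence
\[
W:=\{u\in B\mid f(u)+\|u\|\le1/2\}
\]
is closed, convex, and symmetric, with $\frac14B\subset W\subset\frac12B$. It is the
unit ball of an equivalent norm $|\cdot|$ on $X^*$.

Let $a,b\in W$, $z:=(a+b)/2$, and $\tau:=c\|a-b\|^s/5$. By (\ref{gap}),
$f(z)+\|z\|\le1/2-5\tau$; in particular $\tau\le1/10$. Since $f+\|\cdot\|$ is
$5$-Lipschitz on $\frac34B$, it follows that $(1+\tau)z\in W$. Thus
$|z|\le1-\tau/2$. So $|\cdot|$ is $s$-convex, contrary to $s<q(X)$.
\end{proof}

The conjugate of $g$ already provides a rough set in $X$ itself.

\begin{proposition}\label{roughX}
Let $\varepsilon,V,g$ be as in Lemma \ref{split}, with
$\delta:=16\varepsilon^q\le1/2$. Then $X\times B_{X^*}$ contains a
$(16\delta/\varepsilon,\delta)$-rough set.
\end{proposition}

\begin{proof}
The function $f(x):=\sup_{u\in B_V}(\langle x,u\rangle-g(u))$ is convex,
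non-negative, and $1$-Lipschitz on $X$. We show that its subdifferential
$\partial f$ has the required property. Let $r:=16\delta/\varepsilon$, $y\in B_X$,
and
\[
\Delta(v):=f(y)+g(v)-\langle y,v\rangle\ge0,\qquad v\in B_V .
\]
Choose $u$ with $\Delta(u)\le\delta$. Then $g(u)\le1+\delta\le4$, and (\ref{sp})
gives
\[
\int\big(r\|v-u\|-\Delta(v)\big)\,d\mu_u(v)\ge4\delta-2\delta .
\]
So there are $v\in B_V$ and $e\in B_X$ with
$r\langle e,v-u\rangle-\Delta(v)\ge3\delta/2$. For $v_1\in\partial f(y+re)$ and
$v_2\in\partial f(y-re)$ we obtain
\begin{align*}
r\langle e,v_1-v_2\rangle&\ge f(y+re)+f(y-re)-2f(y)\\
&\ge r\langle e,v-u\rangle-\Delta(v)-\Delta(u)\ge\delta/2 .
\end{align*}
It remains to take $y_1=y+re$ and $y_2=y-re$.
\end{proof}

Without the requirement of a potential, $\delta$ can be replaced by $\delta^2$ after
passing to $L_2(X)$. The square comes from the following extension lemma: a defect
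of order $\delta^2$ in monotonicity allows a gain of $\delta$ in a convex
constraint. Its proof uses the averaging inequality behind the Debrunner--Flor
theorem.

\begin{lemma}\label{ext}
Let $C\subset Y^*$ be convex with $0\in C$, and let $\Gamma:C\to\R$ be convex with
$\Gamma(0)=0$. Let $\{(y_i,v_i)\}_{i=1}^m\subset Y\times C$, $m\ge0$, be monotone
and such that $\Gamma(v_i)\le1+\langle y_i,v_i\rangle$ for all $i$. Then for every
$y\in Y$ and $0<\delta\le1/2$ there is $v\in C$ with
\[
\Gamma(v)\le1+\langle y,v\rangle-\delta,\qquad
\langle y-y_i,v-v_i\rangle\ge-2\delta^2,\quad i=1,\ldots,m .
\]
\end{lemma}

\begin{proof}
Consider the concave functions on $C$ given by
\[
\psi_0(v):=(1-\delta)^2+\langle y,v\rangle-\Gamma(v),\qquad
\psi_i(v):=\delta^2+\langle y-y_i,v-v_i\rangle .
\]
Since $(1-\delta)^2+\delta^2\le1-\delta$, it is enough to find $v\in C$ with
$\psi_i(v)>-\delta^2$ for $i=0,\ldots,m$. If there is none, then the open convex set
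\[
\{t\in\R^{m+1}\mid\exists v\in C:\ t_i<\psi_i(v)+\delta^2,\ i=0,\ldots,m\}
\]
does not contain $0$. By separation, there is a probability vector
$(\lambda_i)_{i=0}^m$ such that $\sum_{i=0}^m\lambda_i\psi_i\le-\delta^2$ on $C$.

With all sums now over indices from $1$ to $m$, put
\[
s:=\lambda_0,\quad v:=\sum\lambda_iv_i\in C,\quad\bar y:=\sum\lambda_iy_i,\quad
\sigma:=\sum\lambda_i\langle y_i,v_i\rangle .
\]
Convexity and $\Gamma(0)=0$ give $\Gamma(v)\le1-s+\sigma$. Monotonicity gives
\[
(1-s)\sigma-\langle\bar y,v\rangle
=\tfrac12\sum_{i,j}\lambda_i\lambda_j\langle y_i-y_j,v_i-v_j\rangle\ge0,
\]
and consequently
\[
\sum\lambda_i\langle y-y_i,v-v_i\rangle
=\sigma-\langle\bar y,v\rangle-s\langle y,v\rangle
\ge s\sigma-s\langle y,v\rangle .
\]
Therefore
\[
s\psi_0(v)+\sum\lambda_i\psi_i(v)
\ge s(1-\delta)^2+(1-s)\delta^2-s(1-s)=(s-\delta)^2\ge0,
\]
a contradiction.
\end{proof}

In $L_2(X)$, splittings can be performed with new independent randomness, which does
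not interact with the points already chosen. A similar passage to $L_2(X)$ is used
to compare the dentability and Szlenk indices (see \cite{La}).

\begin{proposition}\label{roughL}
Let $\varepsilon,V,g$ be as in Lemma \ref{split}, with
$\delta:=16\varepsilon^q\le1/2$. Then $L_2(X)\times B_{L_2(X)^*}$ contains a
$(144\delta^2/\varepsilon,\delta^2)$-rough set.
\end{proposition}

\begin{proof}
Replace $[0,1]$ by the isomorphic probability space $[0,1]^{\mathbb N}$, and denote
the expectation by $\E$. We first work in $Y:=L_2(V^*)$. This space is separable and
$Y^*=L_2(V)$. Call a measurable function \emph{elementary} if it has finitely many
values and depends on finitely many coordinates. Let $C\subset B_{Y^*}$ be the
convex set of elementary $B_V$-valued functions, and put $\Gamma(v):=\E g(v)$ for
$v\in C$. Fix a sequence $(z_m)_{m\ge1}$ of elementary functions which is dense in
$B_Y$, and let $r:=24\delta^2/\varepsilon$.

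We construct elementary $y_m\in Y$ and $v_m\in C$ such that $\|y_m-z_m\|\le2r$ and
\begin{equation}\label{ind}
\Gamma(v_m)\le1+\langle y_m,v_m\rangle,\qquad
\langle y_m-y_i,v_m-v_i\rangle\ge\delta^2\quad\forall i<m .
\end{equation}
Assume that this has been done for all indices less than $m$. Lemma \ref{ext}
provides $v\in C$ with
\begin{equation}\label{pre}
\Gamma(v)\le1+\langle z_m,v\rangle-\delta,\qquad
\langle z_m-y_i,v-v_i\rangle\ge-2\delta^2\quad\forall i<m .
\end{equation}
In particular $\E g(v)\le2$. Since $g\ge0$, the event $\{g(v)\le4\}$ has probability
at least $1/2$.

Choose $n$ such that $z_m$, $v$, and all $y_i,v_i$ with $i<m$ depend only on the
first $n$ coordinates. Let $\mathcal F$ be the $\sigma$-algebra generated by these
coordinates. We define $v_m\in C$ separately on each of the finitely many sets
$\{v=u\}$. If $g(u)\le4$, let $v_m$ be on this set a step function of the coordinate
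$n+1$ with distribution $\mu_u$. If $g(u)>4$, let $v_m=u$ there. By (\ref{sp}), the
difference $d:=v_m-v$ satisfies
\[
\E(d\mid\mathcal F)=0,\qquad\E\|d\|_V\ge\varepsilon/8,\qquad
\Gamma(v_m)\le\Gamma(v)+\delta .
\]
For each value $w$ of $d$ pick $j(w)\in B_{V^*}$ with
$\langle j(w),w\rangle=\|w\|_V$, and put
\[
e:=j(d)-\E(j(d)\mid\mathcal F),\qquad y_m:=z_m+re .
\]
The conditional expectation is constant on each set $\{v=u\}$, so $e$ is elementary.
Moreover $\|e\|\le2$, $\E(e\mid\mathcal F)=0$, and
$r\langle e,d\rangle=r\,\E\|d\|_V\ge3\delta^2$. Both $e$ and $d$ have zero duality
product with $\mathcal F$-measurable functions. Hence
\begin{align*}
\langle y_m,v_m\rangle&=\langle z_m,v\rangle+r\langle e,d\rangle,\\
\langle y_m-y_i,v_m-v_i\rangle&=\langle z_m-y_i,v-v_i\rangle+r\langle e,d\rangle,
\qquad i<m,
\end{align*}
and (\ref{ind}) follows from (\ref{pre}).

Every $y\in B_Y$ is within distance $r$ of $z_m$ for infinitely many $m$. Therefore
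$G:=\{(y_m,v_m)\mid m\ge1\}$ is $(3r,\delta^2)$-rough.

Finally, let $Q:L_2(X)\to Y$ be induced by the canonical map $X\to V^*$. Its adjoint
is the isometric embedding of $L_2(V)$ into $L_2(X)^*$. Thus $\|Q\|\le1$, and every
$h\in Y$ has a preimage of norm at most $2\|h\|$. It follows that
$\{(x,Q^*v)\mid(Qx,v)\in G\}$ is $(6r,\delta^2)$-rough.
\end{proof}

\section{Characterizations in general Banach spaces}

\begin{theorem}\label{main}
Let $X$ be a Banach space and $p:=p(X)$. Then

\emph{(i)} $(p-1)/(p+1)\le\hh(X)\le p-1$;

\emph{(ii)} $\hh(L_2(X))=(p-1)/(p+1)$;

\emph{(iii)} $\hh(X)=(p-1)/(p+1)$ if $\ell_p$ or $L_2(X)$ is a quotient of $X$.

\noindent In \emph{(ii)} and \emph{(iii)}, every monotone operator has H\"older
points of each order below the critical exponent densely in its domain interior,
while a single everywhere defined maximal monotone operator has no H\"older point of
any order above it.
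\end{theorem}

\begin{proof}
For $p=1$ the lower bounds are trivial. For $p>1$ and every $q>q(X)$, the space
$X^*$ has an equivalent $q$-convex norm, and by (E) so has $L_2(X)^*$. Theorem
\ref{dense} then gives all the lower bounds and the density statement.

Assume that $p<2$, that is, $q(X)>2$, and let $2\le q<q(X)$. By Lemma \ref{split}
and Propositions \ref{roughX}, \ref{roughL}, there are absolute constants
$c_1,c_2>0$ such that, for arbitrarily small $\varepsilon$, we have
\begin{itemize}
\item a $(c_1\varepsilon^{q-1},\varepsilon^q)$-rough set for $X$,
\item a $(c_2\varepsilon^{2q-1},\varepsilon^{2q})$-rough set for $L_2(X)$.
\end{itemize}
Given $\alpha>p-1$, choose $q$ so close to $q(X)$ that $\alpha>1/(q-1)$. Then
$\varepsilon^q\ge(c_1\varepsilon^{q-1})^{1+\alpha}$ for small $\varepsilon$. So
Lemma \ref{glue} applies to $X$ with $\beta=p-1$. In the same way, given
$\alpha>(p-1)/(p+1)$, choose $q$ with $\alpha>1/(2q-1)$. Then
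$\varepsilon^{2q}\ge(c_2\varepsilon^{2q-1})^{1+\alpha}$ for small $\varepsilon$, and
Lemma \ref{glue} applies to $L_2(X)$ with $\beta=(p-1)/(p+1)$. This proves (i) and
(ii) for $p<2$.

For $p=2$ the upper bound in (i) holds by definition. The one in (ii) follows from
Theorem \ref{example} and Lemma \ref{quot}, because $\ell_2$ is a quotient of
$L_2(X)$.

For $p=1$, the operator constructed for (i) proves (iii). For $p>1$, apply Lemma
\ref{quot} to the operator of Theorem \ref{example} or to the one constructed for
(ii).
\end{proof}

\begin{theorem}\label{super}
For a Banach space $X$ the following are equivalent:

\emph{(i)} $X$ is superreflexive;

\emph{(ii)} there is $\alpha>0$ such that $H_\alpha(T)$ is dense in $\inte D(T)$ for
every $T\in\mathcal M(X)$;

\emph{(iii)} every $T\in\mathscr M(X)$ with $D(T)=X$ has a H\"older point of some
positive order.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) follows from (D) and Theorem \ref{dense}, and (ii)
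$\Rightarrow$ (iii) is immediate. If (i) fails then $p(X)=1$, by (D). The operator
constructed in the proof of Theorem \ref{main} (i) then has $D(T)=X$ and
$H_\alpha(T)=\emptyset$ for every $\alpha>0$, so (iii) fails.
\end{proof}

\begin{remark}\rm
Two questions are not decided here. The first is whether H\"older points of exactly
the critical order always exist, that is, whether the factor
$\exp(K\sqrt{\log(1/r)})$ in (\ref{modulus}) can be dropped. By (\ref{two}) it
cannot be replaced by a factor tending to $0$. The second is whether the lower bound
in Theorem \ref{main} (i) is an equality for every infinite-dimensional $X$; we do
not know this for $\ell_p$, $2<p<\infty$. For finite-dimensional $X$ the upper bound
is attained, since $\hh(X)=1$ by Mignot's theorem.
\end{remark}

\end{document}
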